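# Edge lengths, scaling limit and range of dependence in the concave 1-dimensional random assignment model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the optimal assignment of $N$ blue to $N$ red random points on an interval, at unit density, with cost $|x-y|^p$, $0<p<1$. Caracciolo, D'Achille, Erba and Sportiello determined the edge lengths and the cost of an explicit competitor, the Dyck matching. Here we describe the optimal matching itself, for every $p$. The mean number of its edges longer than $r$ is asymptotic to a universal constant times $Nr^{-1/2}$. This gives the asymptotics of all moments of the edge lengths, and their conjecture follows. The whole matching has a scaling limit, which is a Lipschitz function of a Brownian bridge. Finally, the distance up to which one must look to find the partner of a point has tail exponent exactly $\min(\frac12,1-p)$. Thus $p=\frac12$ is a transition point for the optimal configuration, and not only for its cost.

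## 1 The problem

### 1.1 Models of random assignment with a concave cost

In the one-dimensional assignment problem one pairs $N$ blue points with $N$ red points so as to minimise $H=\sum_e c(|e|)$, where $|e|$ is the length of the edge $e$ and $c(t)=t^p$. For $p>1$ the points are paired in increasing order. For $0<p<1$ optimal edges do not cross [2], but this leaves exponentially many candidates, and the choice among them involves all length scales.

Caracciolo, D'Achille, Erba and Sportiello [1] singled out one candidate. Read the colours as the steps of a lattice bridge, and pair the steps like parentheses within each excursion. They counted the edges of each length in this *Dyck matching*, and proved that $\mathbb E H_{\rm Dyck}$ is asymptotic to a positive constant times
$$N\quad(p<\tfrac12),\qquad N\ln N\quad(p=\tfrac12),\qquad N^{\frac12+p}\quad(p>\tfrac12).\tag{1}$$
They conjectured that $\mathbb E H_{\rm opt}/\mathbb E H_{\rm Dyck}$ tends to a limit $k_p\in(0,1)$.

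Most results on the optimum concern its cost. For independent uniform points, the rescaled mean cost converges for $p<\frac12$ by Barthe and Bordenave [3]. Upper bounds are given by Bobkov and Ledoux [4]. Goldman and Trevisan [5] proved convergence for $p>\frac12$ by posing a transport problem for the Brownian bridge. Their construction uses Young integration, which is not available for $p\le\frac12$, and they left $p=\frac12$ open.

The closest work on the configuration is by Holroyd, Janson and Wästlund [6, Theorems 1, 2 and 4]. For two independent Poisson processes of equal intensity on $\mathbb R$, they show that there is almost surely a unique perfect matching $M$ whose finite sub-matchings are all optimal. The length $X$ of the edge at a typical point satisfies $\mathbb P(X>r)\le Cr^{-1/2}$ and $\mathbb EX^{1/2}=\infty$. The partner of that point is determined by the points within a random distance, the *coding radius*, whose tail is $O(r^{-\alpha})$ for some unspecified $\alpha>0$.

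We replace the first of these estimates by an asymptotic equivalence, find the sharp exponent in the second, and construct the limiting matching for all $p$.

### 1.2 Problems studied in this paper

We use the three models of [1]. There are $2N$ points in $[0,L]$, and $N$ of them, chosen uniformly and independently of the positions, are blue. The $2N+1$ spacings are:

- **US:** all equal to 1;
- **ES:** independent and exponential, with mean 1;
- **PPP:** those of $2N$ independent uniform points, with $L=2N+1$.

The optimal matching $\pi_{\rm opt}$ is almost surely unique in ES and PPP. In US we take the one whose list of partners, read from left to right, is lexicographically first. Let $\mathcal N(r)$ be the number of its edges longer than $r$.

**Theorem 1.** *For every $0<p<1$ there is a constant $\tau_p\in[\frac12,\infty)$, the same for the three models, such that*
$$\mathbb E\,\mathcal N(r)\sim\tau_p\,N\sqrt{\frac{2}{\pi r}}\qquad\text{as } r\to\infty,\ r/N\to0.\tag{2}$$
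*For the infinite matching, $\mathbb P(X>r)\sim\tau_p\sqrt{2/(\pi r)}$. Moreover,*
$$\mathbb E\sum_{e\in\pi_{\rm opt}}|e|^q\sim\begin{cases}a_{p,q}\,N&0<q<\frac12,\\[2pt] \frac{\tau_p}{\sqrt{2\pi}}\,N\ln N&q=\frac12,\\[2pt] b_{p,q}\,N^{\frac12+q}&q>\frac12,\end{cases}\tag{3}$$
*with positive finite constants, of which only $a_{p,q}$ may depend on the model.*

**Corollary 1.** *For the three models and all $0<p<1$, $\mathbb EH_{\rm opt}/\mathbb EH_{\rm Dyck}\to k_p\in(0,1)$.*

Theorem 1 rests on a deterministic statement. The *walk* $S$ of a configuration of distinct points is the right-continuous integer-valued function that jumps by $+1$ at blue points and by $-1$ at red points. For a finite balanced configuration we take $S=0$ near infinity, and call $S$ a *bridge*.

We view an edge both as an interval $[x,y)$ and as a point of $\mathbb T=\{(x,y):x<y\}$. Its sign $\epsilon_e$ is $+1$ if its left end is blue, and $-1$ otherwise. The *height function* of a matching is
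$$u(x,y)=\sum_{e\supset[x,y]}\epsilon_e,\qquad x\le y .$$
It satisfies $u(x,x)=S(x)$, and it determines the matching, since as distributions on $\mathbb T$
$$-\partial_x\partial_yu=\sum_e\epsilon_e\delta_e.\tag{4}$$

**Theorem 2.** *Let $0<p<1$. To every continuous compactly supported function $f$ one can associate a function $u_f$ and a Radon measure $\Pi_f$ on $\mathbb T$ with the following properties.*

1. *For every $\lambda>0$ and every optimal matching of a bridge $S$, $\ \|\lambda u-u_f\|_\infty\le\|\lambda S-f\|_\infty+\lambda$. Also $\|u_f-u_g\|_\infty\le\|f-g\|_\infty$.*
2. *If $\lambda_n\to0$ and $\lambda_nS_n\to f$ uniformly, then any optimal matchings $\pi_n$ of $S_n$ satisfy $\lambda_n\sum_{e\in\pi_n}\delta_e\to\Pi_f$ vaguely.*

*In the three models, $(2N)^{-1/2}\sum_{e\in\pi_{\rm opt}}\delta_{e/L}$ converges in law to $\Pi_{\mathbb B}$, where $\mathbb B$ is a standard Brownian bridge.*

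Only continuity of $f$ is required, and the cost of $\Pi_f$ may be infinite.

For the last result, let the blue and red points be independent Poisson processes of intensity $\frac12$ on $\mathbb R$.

**Definition 1.** A point of an interval $I$ is *frozen* in $I$ if it has one and the same partner in all optimal matchings of all finite balanced configurations that agree with the given one on $I$. Otherwise it is *free*. We write $\Phi(L)$ for the number of free points in $(0,L)$. For a point added at the origin, $R$ is the infimum of those $r$ for which it is frozen in $(-r,r)$.

The variable $R$ is the smallest coding radius of $M$ (Remark 2).

**Theorem 3.** *For every $0<p<1$ and all large $L$,*
$$C^{-1}L^{\max(p,\frac12)}\le\mathbb E\,\Phi(L)\le C\,L^{\max(p,\frac12)}(\ln L)^{16}.\tag{5}$$
*Put $\theta=\min(\frac12,1-p)$. Then $\mathbb P(R>r)=r^{-\theta+o(1)}$, and for $\alpha>0$ the moment $\mathbb ER^\alpha$ is finite if and only if $\alpha<\theta$.*

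Throughout, $C$ and $c_0$ denote positive constants that depend only on the exponents and may change from line to line. Theorem 2 is proved in Section 3, Theorem 1 and its corollary in Section 4, and Theorem 3 in Section 5 and Appendix A.

## 2 Basic facts

### 2.1 Basic properties of the optimal matching

The *level* of a point is the mid-value of the jump of $S$ there, an element of $\mathbb Z+\frac12$. By a *set* we mean a finite union of intervals $[x,y)$, or the complement of one. The jumps of $1_E$ form a balanced configuration. We call its matchings the matchings of $E$, and write $W(E)=W(E^c)$ for its optimal cost.

**Lemma 1** ([2], [7], [1, Lemmas 1 and 2]). *In an optimal matching any two edges are nested or disjoint, and each edge joins points of the same level.*

The optimal matchings of a bridge are therefore exactly the unions of optimal matchings of its level sets. The optimal cost satisfies
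$$H(S)=\sum_{a\in\mathbb Z+\frac12}W(\{S>a\}),\qquad H(S+S')\le H(S)+H(S').\tag{6}$$
Both relations hold for all compactly supported integer step functions, with jumps counted with multiplicity. The first extends by continuity. The second holds because $c$ is subadditive, so cancelling a blue and a red point at the same place does not change the optimal cost.

The first assertion of the next lemma is the *quasistability* of [6]. Put $\kappa=(1-2^{p-1})^{1/p}<1$.

**Lemma 2.** *In an optimal matching, call an edge long if its length exceeds $r$. A blue and a red point at distance at most $\kappa r$ cannot both belong to long edges. An interval of length $\kappa r$ contains at most one endpoint of a long edge on each level.*

*Proof.* Two such points would belong to different edges, of lengths $\ell,\ell'>r$. Pairing the two points with each other, and their partners with each other, costs at most
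$$2(\kappa r)^p+(\ell+\ell')^p=(2-2^p)r^p+(\ell+\ell')^p<\ell^p+\ell'^p,$$
because $\ell^p+\ell'^p-(\ell+\ell')^p$ is strictly increasing in both variables. This contradicts optimality.

Suppose that $x_1<x_2$ violate the second assertion. They have the same colour, say blue. Among the points of their level in $(x_1,x_2)$ the red ones are in excess, so one of these is matched outside $(x_1,x_2)$. By Lemma 1 its edge equals or contains the edge of $x_1$ or of $x_2$. It is thus long, against the first assertion. ∎

### 2.2 An a priori bound, and the reduction of ES to PPP

Let $\omega(J)$ be the number of levels crossed by the walk in an interval $J$. In US and PPP,
$$\mathbb E\,\omega(J)^2\le C(1+|J|).\tag{7}$$
To see this, let $Y$ be a simple random walk. The law of $n\le N$ consecutive colours has density $\mathbb P(Y_{2N-n}=-k)/\mathbb P(Y_{2N}=0)\le C$ with respect to independent signs, where $k$ is their sum. Condition on the positions and apply Doob's inequality, splitting the points of $J$ into two groups if there are more than $N$.

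Covering $[0,L]$ by intervals of length $\kappa r$, we get from Lemma 2 and (7)
$$\big(\mathbb E\,\mathcal N(r)^2\big)^{1/2}\le CNr^{-1/2}\qquad(r>0).\tag{8}$$

An ES instance is a PPP instance dilated by an independent factor, distributed as the average of $2N+1$ exponential variables [1, Remark 1]. Dilations preserve optimality, and this factor tends to 1 in all moments. By (8) and dominated convergence, Theorems 1 and 2 for PPP imply those for ES. The ratio in Corollary 1 is identical in the two models.

## 3 The height function

### 3.1 A comparison principle

For a set $E$ with a chosen optimal matching, put
$$u_E(x,y)=1_E(\infty)+\sum_{e\supset[x,y]}\epsilon_e .$$
The following statement is modelled on the maximum principle for functions of least gradient [9], whose relation with Euclidean optimal transport is discussed in [10].

**Proposition 1.** *For any choice of the optimal matchings:*

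1. *if $E\subset F$ have disjoint boundaries, then $u_E\le u_F$;*
2. *if $S,S'$ are bridges and $\lambda,\lambda'>0$, then $\|\lambda u-\lambda'u'\|_\infty\le\|\lambda S-\lambda'S'\|_\infty+\lambda$.*

*Proof.* Consider a finite non-crossing family of edges with distinct endpoints, and an interval $[x,y]$. There is a point $w$ that belongs to exactly those edges which contain $[x,y]$. Indeed, take the left end of the smallest such edge, or a distant point if there is none.

For part 1, the function $1_E+1_F$ is, up to a constant, a bridge with level sets $E$ and $F$. The union of the two matchings is optimal for it, and hence non-crossing. With $w$ as above,
$$u_E(x,y)=1_E(w)\le1_F(w)=u_F(x,y).$$

For part 2, the same observation applied to the matching of $S$ gives $u_{\{S>a\}}=1_{\{u>a\}}$ for every real $a$. Let $\delta=\|\lambda S-\lambda'S'\|_\infty+\lambda$, and take
$$E=\{\lambda S>a\}\subset F=\{\lambda'S'>a-\delta\}.$$
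On both sides of a point of $\partial E$ we have $\lambda S>a-\lambda$, so this point is interior to $F$. By part 1, $\lambda u>a$ implies $\lambda'u'>a-\delta$. Hence $\lambda u\le\lambda'u'+\delta$. Exchanging the colours gives the opposite bound. ∎

*Proof of Theorem 2.* Choose $\lambda_n\to0$ and bridges with $\lambda_nS_n\to f$ uniformly. By Proposition 1, $\lambda_nu_n$ converges uniformly to a limit $u_f$ that does not depend on the choices. Part 1 follows by passing to the limit.

By Lemma 2, every point of $\mathbb T$ has a neighbourhood $U$ such that, in any one optimal matching, all edges in $U$ have the same sign. For smooth $\varphi\ge0$ supported in $U$, equation (4) then gives
$$\lambda_n\sum_{e\in\pi_n}\varphi(e)=\Big|\iint\lambda_nu_n\,\partial_x\partial_y\varphi\Big|\longrightarrow\Big|\iint u_f\,\partial_x\partial_y\varphi\Big| .$$
A partition of unity and the positivity of the measures yield vague convergence to a Radon measure $\Pi_f$, which depends continuously on $f$.

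In the random models, $(2N)^{-1/2}S(L\,\cdot)$ converges in law to $\mathbb B$. The last assertion follows from Skorokhod's representation theorem. ∎

### 3.2 Passing to the whole line

We localise the problem with a device of the kind used in [6] to prove uniqueness. Let $A=1+3/\kappa$. Call $\rho$ a *trap* of a function $f$ for a compact interval $J\subset(-\rho,\rho)$ if
$$\sup_Jf<\inf_{\rho\le|t|\le A\rho}f(t).$$

**Lemma 3.** *Let $\rho$ be a trap of a bridge $S$ for $J$, and let $k$ be an integer with $\sup_JS<k\le\inf_{\rho\le|t|\le A\rho}S$. Every optimal matching of $S$ contains an optimal matching of*
$$\tilde S=\min(S-k,0)\,1_{[-\rho,\rho]},$$
*and the latter includes all edges with an endpoint in $J$.*

*Proof.* On a level $a<k$ the points of $[-\rho,\rho]$ are balanced, and the other points of that level are at distance at least $3\rho/\kappa$ from them. If they were not matched among themselves, a blue and a red one would both be matched outside. Lemma 2, with $r=2\rho/\kappa$, excludes this. These points, for all $a<k$, are the jumps of $\tilde S$, and they include the points of $J$. ∎

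A two-sided standard Brownian motion $B$ almost surely has traps for every $J$. Indeed, the event $\inf_{\rho\le|t|\le A\rho}B>\sqrt\rho$ has a positive probability independent of $\rho$. It therefore occurs for infinitely many integers $\rho$ with positive probability, and hence almost surely by the zero-one law. The same holds for walks with independent colours, on $\mathbb Z$ or on a Poisson process, by Donsker's theorem and the Hewitt–Savage law.

**Proposition 2.** *There is a Radon measure $\Pi_B$ on $\mathbb T$, a measurable function of $B$, with the following property for almost every $B$. If $\lambda_n\to0$ and $S_n$ are bridges with $\lambda_n(S_n-S_n(0))\to B$ locally uniformly, then $\lambda_n\sum_{e\in\pi_n}\delta_e\to\Pi_B$ vaguely. The edges with an endpoint in a fixed compact interval have lengths bounded in $n$.*

*Proof.* Take a trap $\rho$ of $B$ for $J$, and $h$ strictly between the two sides of the defining inequality. Choose integers $k_n$ with $\lambda_n(k_n-S_n(0))\to h$. Lemma 3 applies for large $n$, and $\lambda_n\tilde S_n$ converges uniformly to the continuous function $\min(B-h,0)1_{[-\rho,\rho]}$. Theorem 2 gives convergence on $\{(x,y):x\in\operatorname{int}J\}$, to a limit independent of the sequence. These limits are consistent as $J$ grows. Measurability follows by taking $\rho$ and $h$ rational. ∎

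Lemmas 1 and 2 use only exchanges of two edges, so they hold for the infinite matching $M$. Hence Lemma 3 holds for $M$ as well.

## 4 Edge lengths and the average cost of the optimal matching

*Proof of Theorem 1.* By Section 2.2 we may work in US or PPP.

**The tail.** Let $r\to\infty$ with $r/N\to0$, and put
$$Z_N(t)=r^{-1/2}\,\#\{e=[x,y)\in\pi_{\rm opt}:\ tL\le x<tL+r,\ |e|>r\}.$$
Then $\int Z_N(t)\,dt=\sqrt r\,\mathcal N(r)/L$. By Lemma 2 and (7), $\mathbb EZ_N(t)^2\le C$.

Fix $0<t<1$. The process $r^{-1/2}(S(tL+r\,\cdot)-S(tL))$ converges in law to $B$. This follows from Donsker's theorem, because the density in Section 2.2 tends to 1 in probability when $n=o(N)$.

Let $D=\{0\le x<1,\ y-x>1\}$. By Proposition 2 and Fatou's lemma, the mean measure of $\Pi_B$ is finite on the interior of $D$. Its characterisation as a limit makes $\Pi_B$ covariant under translations and dilations. Stationarity of increments and Brownian scaling then give, for a finite constant $\tau_p$,
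$$\mathbb E\,\Pi_B\{x\in J,\ y-x>\ell\}=\frac{\tau_p\,|J|}{\sqrt{2\pi\ell}} .$$
In particular, $\Pi_B(\partial D)=0$ almost surely. Proposition 2 now shows that $Z_N(t)$ converges in law to $\Pi_B(D)$, and the second moment bound gives $\mathbb EZ_N(t)\to\tau_p/\sqrt{2\pi}$. Integration over $t$ proves (2).

At least $|S(x+r)-S(x)|$ edges have exactly one endpoint in $(x,x+r]$. Integrating over $x$ gives
$$2\int_0^r\mathcal N(\ell)\,d\ell=2\sum_e\min(|e|,r)\ge\int|S(x+r)-S(x)|\,dx.\tag{9}$$
By (2) and (8), the mean of the left side is $(4\tau_p+o(1))N\sqrt{2r/\pi}$. By Fatou's lemma, the mean of the right side is at least $(2-o(1))N\sqrt{2r/\pi}$. Hence $\tau_p\ge\frac12$.

**The case $q<\frac12$.** Seen from a uniformly chosen point, the configuration converges in total variation, on bounded windows, to a lattice or a Poisson process with independent colours. The limit has traps.

By Lemma 3, a trap determines the partner of the origin from a bounded window. This is also true of the lexicographic choice, because the optimal matchings inside and outside the trapped set can be chosen independently. Thus $\mathbb E\,\mathcal N(r)/N$ converges for each fixed $r$. For PPP the limit is $\mathbb P(X>r)$, and its asymptotics follow from (2). The first line of (3) follows from (8), dominated convergence and
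$$\sum_e|e|^q=q\int_0^\infty r^{q-1}\mathcal N(r)\,dr.\tag{10}$$

**The case $q=\frac12$.** For each $\varepsilon>0$ there is $\delta>0$ such that (2) holds with relative error at most $\varepsilon$ on $1/\delta\le r\le\delta N$. By (8), the other values of $r\le L$ contribute $O_\delta(N)$ to the mean of (10). This gives the second line of (3).

**The case $q>\frac12$.** By (8), edges shorter than $\delta L$ contribute at most $C\delta^{q-1/2}N^{1/2+q}$ on average. Remove them with a continuous cutoff. The remaining sum, divided by $N^{1/2+q}$, converges in law by Theorem 2 and is bounded in $L^2$ by (8). Letting $\delta\to0$ gives the third line of (3), with
$$b_{p,q}=2^{\frac12+q}\;\mathbb E\int(y-x)^q\,d\Pi_{\mathbb B}<\infty .$$
This constant is positive, because (2) gives $\mathbb E\,\mathcal N(\delta N)\ge c_0\sqrt N$ for a small fixed $\delta$. ∎

**Remark 1.** Inequality (9) holds for every matching. Integrated against $r^{-3/2}dr$, it shows directly that $\mathbb EH_{\rm opt}\ge c_0N\ln N$ at $p=\frac12$. On the unit interval the order is therefore $\sqrt N\ln N$, rather than the $\sqrt{N\ln N}$ quoted in the introduction of the preprint [5].

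*Proof of Corollary 1.* By (1) and by (3) with $q=p$, the limit $k_p$ exists and is positive. To prove $k_p<1$ we work in US or ES and measure distances by differences of indices. An edge spanning $n$ spacings has mean cost at most $n^p$, and asymptotic to $n^p$.

Let $r$ be a large power of 2. Two Dyck edges on the same level form a *close pair* if their lengths lie in $(r,2r]$ and their facing endpoints are at distance at most $\kappa r/2$. By the computation in Lemma 2, exchanging their partners gains at least $c_0r^p$ on average over the spacings. Dyck edges on one level are disjoint, so each belongs to at most one close pair on each side. We can therefore select disjoint pairs that carry half of the total gain.

A close pair arises when the walk, from a non-negative height, performs a strictly positive excursion, then an arbitrary bridge, then another strictly positive excursion, all of suitable lengths. For independent colours and a given starting index, the probabilities of these words sum to at least
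$$c_0\,r^{-1/2}\cdot r^{1/2}\cdot r^{-1/2}=c_0\,r^{-1/2}.$$
Under the bridge law, a given balanced word of length $2m$ occurs at a given index, from a non-negative height, with probability at least
$$\tfrac12\binom{2N-2m}{N-m}\Big/\binom{2N}{N}\ge\tfrac12\,4^{-m}.$$
So for $r\le N/10$ there are at least $c_0Nr^{-1/2}$ close pairs on average. The total gain is at least $c_0N\sum_r r^{p-1/2}$, summed over large powers of 2 up to $N/10$. In each of the three regimes this has the order (1). ∎

## 5 The free points

### 5.1 Two extreme boundary conditions

Let $I$ be the window from $0$ to $L$. A configuration in $I$ is *generic* if no subset of its points and of $\{0,L\}$ has two matchings of equal cost. This holds for almost all positions, because the difference of two such costs is analytic and non-constant for each ordering of the points.

For a set $E\subset I$, put $E^+=E\cup I^c$ and
$$\Delta(E)=W(E)-W(E^+)=W(E)-W(I\setminus E).$$
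Part 1 of the next lemma is a cut-and-paste inequality of the type used for minimal surfaces in [11]. Part 3 is closely related to the preservation of hidden arcs found by Delon, Salomon and Sobolevski [8].

**Lemma 4.**

1. *$\Delta$ is increasing under inclusion, from $\Delta(\emptyset)=-L^p$ to $\Delta(I)=L^p$.*
2. *For generic $E$, the symmetric difference of the optimal matchings of $E$ and $E^+$ is a path $0=y_0<y_1<\dots<y_K=L$. Its positive edges come from $E$, and its negative edges from $E^+$.*
3. *For a generic configuration and $E=\{S>a\}\cap I$, the free points of level $a$ are $y_1,\dots,y_{K-1}$.*

*Proof.* 1. Let $E\subset F\subset I$. Since $1_F-1_{I\setminus E}=1_E-1_{I\setminus F}$, the relations (6) give
$$W(F)+W(I\setminus E)\ge W(E)+W(I\setminus F).$$

2. The sets $E$ and $E^+$ have the same boundary inside $I$, and each of $0,L$ belongs to exactly one of the two boundaries. Uniqueness of the optima excludes alternating cycles, so the symmetric difference is a single alternating path from $0$ to $L$.

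Shrink $E$ and enlarge $E^+$ slightly. The two matchings persist, and their union is non-crossing by the proof of Proposition 1. Suppose that two consecutive edges of the path were nested. The part of the path beyond the shorter one would then stay strictly inside the longer one, and could not reach $0$ or $L$. So the path is monotone. The signs follow because colours alternate along it, and $0$ is blue if it lies in $\partial E$ and red if it lies in $\partial E^+$.

3. Let $F$ be the corresponding level set of any extension of the configuration, so that $E\subset F\subset E^+$. The same perturbation and Proposition 1 give $u_E\le u_F\le u_{E^+}$ almost everywhere. By part 2,
$$u_{E^+}(x,y)-u_E(x,y)=1-\#\{\text{path edges containing }[x,y]\}.$$
An edge $e$ common to the two matchings lies strictly inside a path edge. Hence $u_F=u_E$ almost everywhere near $e\in\mathbb T$, and by (4) the matching of $F$ contains $e$. The endpoints of $e$ are thus frozen.

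Conversely, add many blue points just left of $0$, and the red points needed for balance just right of $L$. Then $F$ is a small perturbation of $E$. With the colours reversed, $F$ is a small perturbation of $E^+$. Each $y_i$, $0<i<K$, is matched to its left in one case and to its right in the other. ∎

**Remark 2.** By Lemma 3, the points of a window lie almost surely in a finite set that $M$ matches within itself. A frozen point therefore has its prescribed partner in $M$. For a free point, each of the two extensions above has positive conditional probability, even if we require long empty stretches on both sides, which isolate it by Lemma 2. Its partner in $M$ is then not determined by the window. This identifies $R$ with the smallest coding radius.

### 5.2 An exact sum rule

For a free point $y$, let $d_-(y)$ and $d_+(y)$ be the lengths of its two path edges, and set
$$\chi(y)=c'(d_-(y))+c'(d_+(y)).$$
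For a frozen point set $\chi(y)=0$.

**Proposition 3.** *Fix any generic configuration in $I$, and add a point of a given colour at $y$. Then*
$$\int_0^L\chi(y)\,dy=2L^p .$$

*Proof.* For an integer step function $S$ on $I$ and an integer $k>\max|S|$, put
$$G(S)=\sum_{|a|<k}\Delta(\{S>a\}\cap I)=H\big((S+k)1_I\big)-H\big((S-k)1_I\big),$$
where $a$ runs over $\mathbb Z+\frac12$. By Lemma 4, $G$ does not depend on $k$, it is increasing in $S$, and
$$G(S+1)=G(S)+2L^p.\tag{11}$$

By symmetry, let the new point be red, and put $g(y)=G(S-1_{[y,L)})$. This is a difference of two minima of finitely many absolutely continuous functions, so it is absolutely continuous.

By Lemma 4, $\Delta$ is the sum of $\epsilon_ec(|e|)$ over the path. A red vertex of the path has a positive edge on its left and a negative edge on its right. Hence $g'=\chi$ almost everywhere. By (11), $g(L)-g(0)=2L^p$. ∎

The Mecke formula [12] turns a sum over Poisson points into an integral over an added point. It gives
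$$\mathbb E\sum_{y\in I}\chi(y)=2L^p.\tag{12}$$

### 5.3 The number of free points

*Proof of Theorem 3.* Frozen points are matched among themselves, so
$$\mathbb E\Phi(L)\ge\mathbb E|S(L)-S(0)|\ge c_0\sqrt L .$$

For the lower bound $c_0L^p$, we show that very short edges do not dominate (12). Take $\delta$ so small that $\delta'=\delta+\delta/\kappa\le1$. Then
$$\sum_y\chi(y)\le2c'(\delta)\,\Phi(L)+2\sum_{|e|<\delta}c'(|e|),\tag{13}$$
where the last sum runs over the path edges of all levels. Those within distance 1 of $\{0,L\}$ contribute $O(1)$ on average, because $c'$ is integrable at $0$.

Any other such edge $[x,y)$ has two neighbours on its path, and these belong to the same optimal matching. By Lemma 2, one of them has length at most $\delta/\kappa$. By reflection and exchange of colours, it suffices to treat the case where $x$ is blue, $y$ is red, and there is a red point $w\in[x-\delta/\kappa,x]$.

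Let $S$ be the walk without $x$ and $y$. We have $c'(y-x)\le\chi(y)=\partial_yG(S+1_{[x,y)})$. By monotonicity of $G$,
$$\int_x^{x+\delta}\partial_yG(S+1_{[x,y)})\,dy\le G(S+1_{[w,w+\delta')})-G(S).$$
The right side is the effect of moving the red point $w$ to $w+\delta'$. Apply the Mecke formula to $x$, $y$ and $w$, with $g$ as in Proposition 3. The mean contribution of these edges is at most
$$C\delta\int_0^{L-\delta'}\mathbb E\,[g(w+\delta')-g(w)]\,dw\le C\delta^2L^p .$$
For a small fixed $\delta$, (12) and (13) now give $\mathbb E\Phi(L)\ge c_0L^p$. The upper bound in (5) is proved in Appendix A.

A point that is free in a window is free in every smaller window containing it. Therefore
$$L\,\mathbb P(R>L)\le\mathbb E\Phi(L)\le2\int_0^L\mathbb P(R>r)\,dr .$$
The first inequality gives $\mathbb P(R>r)\le Cr^{-\theta}(\ln r)^{16}$, so the moments of order less than $\theta$ are finite. The second, with $L=r^{1+\varepsilon}$, then gives $\mathbb P(R>r)\ge c_0r^{-\theta(1+\varepsilon)}$ for large $r$. Finally, $\mathbb ER^\theta<\infty$ would imply $\mathbb P(R>r)=o(r^{-\theta})$ and $\mathbb E\Phi(L)=o(L^{1-\theta})$, contradicting (5). ∎

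## 6 Conclusion

The optimal matching is a monotone and Lipschitz function of the walk of colours. This gives it a Brownian scaling limit for every $0<p<1$, and an edge-length tail with the exponent $\frac12$ of the Dyck matching. The three regimes (1) reflect the convergence or divergence of the $p$-th moment of that tail.

The range of dependence does change its exponent at $p=\frac12$. For $p<\frac12$, the number of points of a window that feel the outside is, up to logarithms, the $\sqrt L$ forced by the imbalance of colours. For $p>\frac12$ it is of the larger order $L^p$.

We have not found $\tau_p$ in closed form, and we have not optimised the power of the logarithm in (5). Whether the logarithm can be removed for $p\ne\frac12$ is left open.

## A The upper bound on the number of free points

Put $\Lambda=\ln L$. Call an event *negligible* if its probability decays faster than any power of $L$. All quantities below are bounded by a polynomial in $L$ and in the number of points of $I$, so negligible events may be discarded.

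The *size* of a free point is $\min(d_-,d_+)$. By (12), the mean number of free points of size less than $2\Lambda^2$ is at most $C\Lambda^2L^p$. For $s\in[\Lambda^2,L]$ a power of 2, let $\Phi_s$ count those of size in $[s,2s)$. We prove
$$\mathbb E\Phi_s\le C\Lambda^{15}L^ps^{\frac12-p}.\tag{14}$$
Summing over $s$ gives the upper bound in (5). Set
$$h=\lceil\Lambda\sqrt s\,\rceil,\qquad m=\Lambda^2h^2,\qquad\beta=s/\Lambda^2,\qquad\eta=c'(2s).$$

On a given level, the points counted by $\Phi_s$ are at least $s$ apart. An interval of length $s$ meets $O(\sqrt s)$ levels on average. The points outside $[4m,L-4m]$ therefore contribute at most $C\Lambda^4\sqrt s$, which is within (14). It remains to count those in $[4m,L-4m]$.

### A.1 The influence of an interval

Let $\mathcal J$ be the family of intervals $[js,(j+5)s)$, $j\in\mathbb Z$, contained in $[3m,L-3m]$. With $E_a=\{S>a\}\cap I$, put
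$$\Omega_J(a)=\Delta(E_a\cup J)-\Delta(E_a\setminus J),\qquad\Omega_J=\sum_{a\text{ crossed in }J}\Omega_J(a).$$

**Lemma 5.** $\ \sum_{J\in\mathcal J}\mathbb E\,\Omega_J\le C\Lambda^5\sqrt s\,L^p$.

*Proof.* By Bernstein's maximal inequality, outside a negligible event we have $|S-a|<h$ on $J$ for every level $a$ crossed in $J$. In that case
$$\Omega_J\le V_J(S):=G(S+h1_J)-G(S-h1_J).$$
By (11), always $0\le V_J\le4hL^p$.

Let $Q_i=[im,(i+1)m)$. Let $K_i$ and $K_i'$ be independent counting functions, each of $h$ uniform points in $Q_i$, so that each rises from $0$ to $h$ across $Q_i$. Put $\gamma_i=\mathbb E\,G(S+K_i+K_i')$. This sequence decreases, and by (11) its total decrease is at most $4hL^p$.

Let $J$ have its left end in $Q_{i+1}$, and put $S^*=S+K_i+K'_{i+3}$. Then
$$S^*+h1_J\le S+K_i+K_i',\qquad S^*-h1_J\ge S+K_{i+3}+K'_{i+3},$$
and so $\mathbb EV_J(S^*)\le\gamma_i-\gamma_{i+3}$.

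We now compare $S^*$ with $S$. Adding $h$ uniform blue points to $Q_i$ changes the Poisson law by the density
$$n(n-1)\cdots(n-h+1)\big/(m/2)^h,$$
where $n$ is the number of blue points in $Q_i$. Outside a negligible event $n\ge m/2-\Lambda\sqrt m$, and the density is then at least $(1-4/h)^h\ge c_0$. The same applies to $Q_{i+3}$. Hence
$$\mathbb EV_J(S)\le C(\gamma_i-\gamma_{i+3})+O(L^{-2}).$$
Each $i$ corresponds to $O(\Lambda^4)$ intervals $J$, and the sum over $i$ telescopes. ∎

### A.2 Translating a cluster

A *cluster* consists of all the points of one level between two of them, $x\le x'$ included, with $x'-x\le2s$. Let $\ell$ and $\ell'$ be the gaps before $x$ and after $x'$ on that level, for the process on the whole line. The cluster is

- *good* if $\ell,\ell'\ge\beta$ and $x\in[4m-s,L-4m]$;
- *admissible* if $\ell,\ell'\ge\beta/2$ and $x\in[4m-2s,L-4m+s]$.

For an admissible cluster of level $a$, choose $J\in\mathcal J$ containing $[x-\beta,x'+\beta]$. For $|t|\le\beta/4$, let $E^t$ be the set $E_a$ with the points of the cluster translated by $t$, and put $\phi(t)=\Delta(E^t)$.

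**Lemma 6.** *The set of $t$ with $|\phi'(t)|\ge\eta$ has measure at most $C\Lambda^4\,\Omega_J(a)/\eta$.*

*Proof.* The order of the points does not change with $t$. Hence $W(E^t)$ and $W(I\setminus E^t)$ are minima of concave functions of $t$, and are concave.

The derivative of each is a signed sum of $c'(|e|)$ over the optimal edges that leave the cluster. These edges have length at least $\beta/4$, so by Lemma 2 there are at most $Cs/\beta$ of them. Both derivatives are thus monotone and bounded by $C\Lambda^2c'(\beta/4)\le C\Lambda^4\eta$. It follows that $\phi'$ has total variation at most $C\Lambda^4\eta$.

Cut the range of $t$ into at most $C\Lambda^4$ intervals, inside each of which $\phi'$ varies by at most $\eta/2$. If $|\phi'|$ reaches $\eta$ inside one of them, then $\phi'$ has constant sign and modulus at least $\eta/2$ there. Since $E_a\setminus J\subset E^t\subset E_a\cup J$, the oscillation of $\phi$ is at most $\Omega_J(a)$. Such an interval therefore has length at most $2\Omega_J(a)/\eta$. ∎

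*Proof of (14).* From any starting height, the walk has probability at least $c_0$ of not crossing a given level during $[\beta,2\beta]$, uniformly in $\beta\ge1$. By the Markov property, outside a negligible event every point $y\in I$ has, in each of $[y-s,y]$ and $[y,y+s]$, an interval of length $\beta$ with no point of its level.

A free point $y\in[4m,L-4m]$ of size in $[s,2s)$ then lies in a good cluster contained in $(y-s,y+s)$. It is the only path vertex in that cluster, so $|\phi'(0)|=\chi(y)\ge\eta$. It suffices to bound the mean number $\nu$ of good clusters with $|\phi'(0)|\ge\eta$.

Seen from a point $x$, the points of its level form a two-sided renewal process. The gap density is the first-passage density of the continuous-time simple random walk [13],
$$\mu(\ell)=e^{-\ell}I_1(\ell)/\ell\asymp(1+\ell)^{-3/2},$$
where $I_1$ is the modified Bessel function. Fix the number of points of the cluster, the colour of $x$, and all the other gaps. The intensity of clusters is then proportional to $\mu(\ell)\mu(\ell')\,dx\,d\ell\,d\ell'$.

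Translation by $-t$ acts as $(x,\ell,\ell')\mapsto(x-t,\ell-t,\ell'+t)$. For $|t|\le\beta/4$ it sends a good cluster with $|\phi'(0)|\ge\eta$ to an admissible cluster with $|\phi'(t)|\ge\eta$, and it changes the intensity by a bounded factor. Averaging over $t$ gives
$$\nu\le\frac C\beta\;\mathbb E\sum_{\text{admissible}}\big|\{t:|\phi'(t)|\ge\eta\}\big| .$$
Each $J$ contains at most $C(s/\beta)^2=C\Lambda^4$ admissible clusters of a given level. By Lemmas 6 and 5,
$$\nu\le\frac{C\Lambda^8}{\beta\eta}\sum_{J\in\mathcal J}\mathbb E\,\Omega_J\le C\Lambda^{15}L^ps^{\frac12-p}.$$
This proves (14). ∎
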